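# The velocity gradient alone controls blow-up in ideal magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Zhou proved that, for inviscid incompressible MHD with positive resistivity, blow-up is controlled by the velocity alone. We show that resistivity is not needed for this. In two and three dimensions, a strong solution of the ideal MHD equations continues past time $T$ whenever $\int_0^T\|\nabla u\|_{L^\infty}dt<\infty$. The best previous velocity-only criterion for ideal MHD required one more derivative. For positive resistivity we also weaken the Lei–Zhou BMO condition to a Cesàro condition on the dyadic blocks of the vorticity.

## 1. Introduction

On $\mathbb R^d$, $d\in\{2,3\}$, consider
$$
\partial_tu+u\cdot\nabla u+\nabla p=b\cdot\nabla b,\qquad
\partial_tb+u\cdot\nabla b=b\cdot\nabla u+\nu\Delta b,\qquad
\operatorname{div}u=\operatorname{div}b=0, \tag{1.1}
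$$
where $\nu\ge0$ and $p$ is the total pressure. Write $\omega=\operatorname{curl}u$, and let $\Delta_j$ be the Littlewood–Paley blocks.

### Known results

*Positive resistivity.* Lei and Zhou [LZ] proved that an $H^m$ solution, $m\ge3$, continues past $T$ if
$$\int_0^T\|\omega\|_{\rm BMO}\,dt<\infty. \tag{1.2}$$
This extends the Euler criteria of [BKM, KT]. Their proof absorbs the magnetic terms into the resistive dissipation. See [FO] for related criteria, and [A] for a criterion of a different type that is specific to $d=2$. Planchon's frequency-localized Euler criterion [P] was extended to MHD with both viscosity and resistivity in [CMZ]; see also [CD].

*The ideal case $\nu=0$.* The classical criterion, due to Caflisch, Klapper and Steele [CKS], is
$$\int_0^T\big(\|\omega\|_\infty+\|\operatorname{curl}b\|_\infty\big)dt<\infty .$$
Its Besov refinements, such as [CCM], also involve both fields. To my knowledge, the best criterion involving only the velocity is that of Cobb and Fanelli [CF]:
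$$\int_0^T\|\nabla^2u\|_\infty\,dt<\infty. \tag{1.3}$$
They attribute the loss of a derivative to the hyperbolic nature of the system. They also show that $\omega\pm\operatorname{curl}b\in L^1_tB^0_{\infty,1}$ suffices for either sign.

### New results

**Theorem 1.** *Let $\nu=0$, $d\in\{2,3\}$, $m>1+d/2$ and $T<\infty$. Let $(u,b)\in C([0,T);H^m(\mathbb R^d))$ solve (1.1). If*
$$\int_0^T\|\nabla u(t)\|_\infty\,dt<\infty, \tag{1.4}$$
*then the solution extends beyond $T$ in $H^m$.*

There is no smallness, symmetry or nonvanishing assumption on $b$. Thus the current cannot become singular in finite time unless the integral (1.4) diverges.

Since $\|\nabla u\|_\infty\lesssim\|u\|_2+\|\nabla^2u\|_\infty$, condition (1.3) implies (1.4). Unlike (1.3), the integral (1.4) is invariant under both scalings of ideal MHD.

**Theorem 2.** *There is $c_0=c_0(d)>0$ with the following property. Let $\nu>0$, $d\in\{2,3\}$, $m\ge3$ and $T<\infty$. Let $(u,b)\in C([0,T);H^m)$ solve (1.1). If*
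$$\liminf_{n\to\infty}\frac1n\sum_{j=0}^n\int_0^T\|\Delta_j\omega\|_\infty\,dt<c_0, \tag{1.5}$$
*then the solution extends beyond $T$ in $H^m$.*

Under (1.2), or even under $\omega\in L^1_t\dot B^0_{\infty,\infty}$, the summands in (1.5) tend to zero by dominated convergence. So Theorem 2 contains the Lei–Zhou theorem, while (1.5) allows the summands to be unbounded.

Theorem 1 is the main result. Theorem 2 is a short refinement of the argument of [LZ]. I do not prove that (1.2) suffices when $\nu=0$.

### Idea of the proof of Theorem 1

The field is frozen into the fluid. Under (1.4), the flow along magnetic field lines therefore stays $C^1$-close to the identity for a fixed range of the line parameter, however large $\nabla b$ becomes. The momentum equation says that time averages of the current are almost invariant under this flow.

Averaging along field lines then bounds, in turn, the time averages of the magnetic tension, of the Lorentz force, and of $\nabla b$ in BMO. A dyadic chaining argument removes the time average at a logarithmic cost. Blow-up then forces $\int\|\nabla u\|_\infty\gtrsim\sum 1/(n\log n)=\infty$.

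The Lagrangian wave form of ideal MHD used below is classical [N]; see [G] for a recent use. The chaining is modelled on the Rademacher–Menshov argument.

## 2. Preliminaries

Implicit constants depend only on $d$, $m$ and fixed cutoff functions. We write $(\nabla v)_{ij}=\partial_jv_i$ and $\operatorname{Curl}v=\nabla v-(\nabla v)^T$, so that
$$\Delta v=\operatorname{div}\operatorname{Curl}v+\nabla\operatorname{div}v. \tag{2.1}$$
For a ball $B$, let $f_B$ be the mean of $f$ on $B$, and set
$$\|f\|_B=\big((|f|^2)_B\big)^{1/2},\qquad \|f\|_{\rm BMO}=\sup_B\|f-f_B\|_B .$$
The mean of $|f(x)-f(x')|^2$ over $B\times B$ equals $2\|f-f_B\|_B^2$. We use the following standard facts.

**(F1)** System (1.1) is locally well posed in $H^m$, and a solution continues as long as $N(t)=\log(e+\|(u,b)(t)\|_{H^m})$ stays bounded. If $\nu>0$, then $b\in L^2_{\rm loc}H^{m+1}$. The Kato–Ponce energy estimate [KP] gives
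$$N(t)\le N(t')+C\int_{t'}^t(\|\nabla u\|_\infty+\|\nabla b\|_\infty)\qquad(t'\le t).$$

**(F2)** The logarithmic inequality of [KT] holds: $\|f\|_\infty\lesssim1+\|f\|_{\rm BMO}\log(e+\|f\|_{H^{m-1}})$.

**(F3)** For $r\le R$, $|f_{B(x,r)}-f_{B(x,R)}|\lesssim\|f\|_{\rm BMO}\log(2R/r)$.

**(F4)** If $Y$ is a volume-preserving diffeomorphism with Lipschitz constant at most $2$, then $\|f\circ Y\|_{B(x,r)}\lesssim\|f\|_{B(Y(x),2r)}$ and $\|f\circ Y\|_{\rm BMO}\lesssim\|f\|_{\rm BMO}$.

In Sections 2–6 we assume the hypotheses of Theorem 1. Then $u,b$ are $C^1$ in $(t,x)$, and $\nabla^2p$ is continuous. Put
$$U=\|\nabla u\|_\infty,\quad A=\nabla b,\quad J=\operatorname{Curl}b,\quad \Omega=\operatorname{Curl}u,\quad k=Ab,\quad \ell=Jb .$$
Here $k$ is the magnetic tension and $\ell$ is the Lorentz force.

### The two flows

Let $0<\varepsilon\le\theta$ be small constants, to be fixed in Section 6 in terms of $d$ and $m$. Implicit constants never depend on them. Choose $t_0<T$ and then $s_0\in(0,1]$ so that
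$$\int_{t_0}^TU\le\varepsilon,\qquad s_0\|\nabla b(t_0)\|_\infty\le\varepsilon .$$
All times below lie in $[t_0,T)$.

Let $X_{t,t'}$ be the flow of $u$ from time $t'$ to time $t$. Let $s\mapsto\phi^t_s$ be the flow of the autonomous field $b(t,\cdot)$. Both preserve volume. The induction equation gives $b(t)\circ X_{t,t'}=(\nabla X_{t,t'})\,b(t')$, and hence
$$\phi^t_s\circ X_{t,t'}=X_{t,t'}\circ\phi^{t'}_s. \tag{2.2}$$
By Gronwall's lemma and (2.2) with $t'=t_0$,
$$|\nabla X_{t,t'}-\mathrm{Id}|\lesssim\Big|\int_{t'}^tU\Big|\le\varepsilon,\qquad
|\nabla\phi^t_s-\mathrm{Id}|\lesssim\varepsilon\quad(|s|\le s_0). \tag{2.3}$$
Also $b(t)\circ\phi_s^t=(\nabla\phi_s^t)\,b(t)$. So, in this range, $|b|$ changes only by a factor $1+O(\varepsilon)$ along either flow.

Given a reference time $t_*$, write
$$b_*=b(t_*),\quad \phi_s=\phi^{t_*}_s,\quad P_s=\nabla\phi_s,\quad Y_t=X_{t,t_*},\quad H_t=\nabla Y_t .$$
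For a field $f(t,x)$ and a weight $h(t)$, set
$$f_t=f(t)\circ Y_t,\qquad \langle f\rangle_h=\int h(t)f_t\,dt .$$
A subscript $t$ never denotes a derivative. We have
$$b_t=H_tb_*,\qquad \nabla b_t=A_tH_t,\qquad k_t=(\nabla b_t)b_* . \tag{2.4}$$

The map $Z(t,s,x)=Y_t(\phi_sx)$ satisfies $\partial_tZ=u(t,Z)$ and $\partial_sZ=b(t,Z)$. Hence $(\partial_t^2-\partial_s^2)Z=-\nabla p(t,Z)$. For fixed $x$, the matrix $F=\nabla_xZ=(H_t\circ\phi_s)P_s$ is $C^1$ in $(t,s)$, and
$$\partial_tF=(\nabla u)F,\qquad\partial_sF=AF,\qquad(\partial_t^2-\partial_s^2)F=-(\nabla^2p)F .$$
The coefficients are evaluated at $(t,Z)$, and the last equation holds in distributions in $(t,s)$. Multiply it by $F^T$, which is allowed since $F\in C^1$, and take the antisymmetric part. This gives
$$\partial_s(F^TJF)=\partial_t(F^T\Omega F). \tag{2.5}$$

### The controlling quantity

Define
$$E(t)=\frac1{s_0}+U(t)+\|A(t)\|_{\rm BMO}+\sup_{x:\,b(t,x)\ne0}\frac{|k(t,x)|+|\ell(t,x)|}{|b(t,x)|},$$
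with $\sup\emptyset=0$. This function is locally bounded and lower semicontinuous. By (F1) and (F2),
$$\|\nabla b(t)\|_\infty\lesssim N(t)E(t),\qquad N(t)\le N(t_0)\exp\Big(C\int_{t_0}^tE\Big). \tag{2.6}$$
It therefore suffices to prove that $\int_{t_0}^TE<\infty$.

## 3. Two lemmas at fixed time

**Lemma 3.** *Fix $t$ and $B=B(x,r)$, and let $q=E(t)r/|b(t,x)|\in(0,\infty]$. At time $t$:*

*(a) $\operatorname{osc}_Bb\lesssim\varepsilon(|b(x)|+r/s_0)$;*

*(b) $\|A\|_B\lesssim E\log(2+1/q)$;*

*(c) $\operatorname{osc}_Bb\lesssim q^{1/2}|b(x)|$ if $q\le4$.*

*Proof.* By (2.3), $\phi^t_{s_0}(y)-y=s_0b(y)+O(\varepsilon s_0|b(y)|)$, and the left side is $O(\varepsilon)$-Lipschitz in $y$. Hence
$$|b(y)-b(x)|\lesssim\varepsilon\big(|b(x)|+|b(y)|+|x-y|/s_0\big).$$
Since $\varepsilon$ is small, (a) follows.

If $q\ge1$, the divergence theorem and (a) give $|A_B|\lesssim r^{-1}\operatorname{osc}_Bb\lesssim E$. If $q<1$, use (F3) to compare with the concentric ball of radius $r/q$. This proves (b).

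By the John–Nirenberg inequality, (b) also holds for $L^4$ averages. Morrey's inequality then gives
$$\operatorname{osc}_Bb\lesssim rE\log(2+1/q)=|b(x)|\,q\log(2+1/q),$$
which implies (c). ∎

Bounded matrix fields are not in general multipliers of BMO. The next lemma provides a substitute, and it uses $d\le3$ in an essential way.

**Lemma 4.** *Let $M,H$ be continuous matrix fields with $M$ antisymmetric, $\det H=1$ and $|H-\mathrm{Id}|\lesssim a$, where $a$ is sufficiently small. Let $v$ be a continuous vector field and $v'=Hv$. Suppose that, for some $\mu,\Lambda>0$,*
$$\|M\|_{\rm BMO}\lesssim\mu,\qquad |Mv'|\lesssim\mu|v'|,$$
*and that every ball $B=B(x,r)$ satisfies, with $q=\Lambda r/|v(x)|$,*
$$\|M\|_B\lesssim\mu\ \text{ if }q\ge1,\qquad
\operatorname{osc}_Bv+\operatorname{osc}_Bv'\lesssim q^{1/2}|v(x)|\ \text{ if }q\le1 .$$
*Then $\|H^TMH-M\|_{\rm BMO}\lesssim a^{1/2}\mu$.*

*Proof.* If $d=2$, then $H^TMH=M$. Let $d=3$ and $a>0$. By (F3), $\|M\|_B\lesssim\mu\log(2+1/q)$ for every ball. If $q\ge a^2$, this gives
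$$\|H^TMH-M\|_B\lesssim a\mu\log(2+a^{-2})\lesssim a^{1/2}\mu .$$

Now let $q<a^2$. Then $|v|$ and $|v'|$ are comparable to $|v(x)|>0$ on $B$. Write $M\xi=j\times\xi$, so that $H^TMH\xi=(H^{-1}j)\times\xi$. The component $j_\perp$ of $j$ orthogonal to $v'$ has length $|Mv'|/|v'|\lesssim\mu$. Since $H^{-1}v'=v$,
$$H^{-1}j-j=\Gamma j+(H^{-1}-\mathrm{Id})j_\perp,\qquad \Gamma=\frac{(v-v')\otimes v'}{|v'|^2}.$$
On $B$ we have $|\Gamma|\lesssim a$ and $\operatorname{osc}_B\Gamma\lesssim q^{1/2}$. Therefore
$$\|H^{-1}j-j-\Gamma(x)j_B\|_B\lesssim a\mu+q^{1/2}\mu\log(2+1/q)\lesssim a^{1/2}\mu .\qquad∎$$

## 4. Estimates for time averages

Fix a compact interval $I\subset[t_0,T)$ and a number $L$ such that
$$\int_IE=\theta,\qquad L\ge\max\big(3,\sup_IN\big).$$
Then $|I|\le s_0$. For an interval $K\subset I$ put
$$\theta_K=\int_KE,\qquad \delta_K=\int_KU\le\min(\varepsilon,\theta_K),\qquad \bar\delta_K=\delta_K\log(1/\delta_K)\ge\delta_K,$$
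with $\bar\delta_K=0$ if $\delta_K=0$.

**Proposition 5.** *Let $K\subset I$ be a compact interval and $0<\tau\le|K|$. Let $h\in C^1_c(\operatorname{int}K)$ satisfy*
$$\|h\|_1+\tau\|h\|_\infty+\tau^2\|h'\|_\infty\lesssim1 .$$
*Set*
$$\Xi=\varepsilon\Big|\int h\Big|+\delta_K+\theta_K^{5/4}+\theta_K\bar\delta_K\log L+\theta_K/L .$$
*Then, for any reference time $t_*\in I$, all $x$, and $0\le s\le\tau$:*

*(i) $|\langle b\rangle_h(\phi_sx)-\langle b\rangle_h(x)|\lesssim(s\,\Xi/\tau+L^{-5}\theta_K)\,|b_*(x)|$;*

*(ii) $|\langle\ell\rangle_h(x)|\lesssim(\Xi/\tau)\,|b_*(x)|$;*

*(iii) $\|\langle A\rangle_h\|_{\rm BMO}\lesssim\Xi/\tau$.*

*Proof.* By (2.2), (2.3) and (F4), changing $t_*$ affects only the constants. So we take $t_*\in K$ to minimize $E$ on $K$. Abbreviate
$$\vartheta=\theta_K,\quad\delta=\delta_K,\quad\bar\delta=\bar\delta_K,\quad\eta=\varepsilon\Big|\int h\Big|+\delta,\quad\beta=\langle b\rangle_h .$$

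**Step 0: basic bounds.** For $t\in K$,
$$|H_t-\mathrm{Id}|\lesssim\delta,\qquad E(t_*)\le\frac\vartheta\tau,\qquad\int|h|E\lesssim\frac\vartheta\tau,\qquad
\|\nabla\beta\|_\infty+\|\nabla b_*\|_\infty\lesssim\frac{L\vartheta}\tau. \tag{4.1}$$
Since $\beta=(\int h)\,b_*+O(\delta|b_*|)$, Lemma 3(a) gives
$$\operatorname{osc}_{B(y,r)}\beta\lesssim\eta\,(|b_*(y)|+r/\tau). \tag{4.2}$$

For $B=B(y,r)$ put $q_t=E(t)r/|b_*(y)|$ and $q_*=q_{t_*}\le q_t$. Lemma 3 and (F4) give
$$\|A_t\|_B\lesssim E(t)\log(2+1/q_t),\qquad
\operatorname{osc}_Bb_t\lesssim q_t^{1/2}|b_*(y)|\ \text{ if }q_t\le1. \tag{4.3}$$

Suppose $q_*\le1$. Then $|b_*|\lesssim|b_*(y)|$ on $B$. From $b_t=b_*+O(\delta|b_*|)$ we get $\operatorname{osc}_Bb_t\lesssim(q_*^{1/2}+\delta)|b_*(y)|$. Use this bound when $q_t\ge\delta^2$, and the one in (4.3) when $q_t<\delta^2$. In both cases,
$$\|A_t\|_B\operatorname{osc}_Bb_t\lesssim E(t)\,(q_*^{1/4}+\bar\delta)\,|b_*(y)|\qquad(q_*\le1). \tag{4.4}$$

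**Step 1: the tension.** Claims (i) and (ii) are trivial if $b_*(x)=0$. So let $\sigma=|b_*(x)|>0$ and $R=\tau\sigma$. Fix $y=\phi_sx$ with $0\le s\le\tau$. Then $\sigma/2\le|b_*(y)|\le2\sigma$. For $B=B(y,r)$ with $r\le R$, we have $q_*\le2\vartheta r/R\le1$.

We compute the curl and divergence of $\bar k=\langle k\rangle_h=(\nabla\beta)b_*$ in distributions. The momentum equation gives
$$\partial_t(H_t^Tu_t)=H_t^Tk_t+\nabla\big(\tfrac12|u_t|^2-p_t\big).$$
Also $\operatorname{Curl}(H_t^Tu_t)=H_t^T\Omega_tH_t$. Hence $\operatorname{Curl}\bar k=f_0+\operatorname{Curl}f_1$, where
$$f_0=-\int h'H_t^T\Omega_tH_t\,dt,\qquad f_1=\int h\,(\mathrm{Id}-H_t^T)k_t\,dt .$$

For a constant vector $c$, the field $Ac=(c\cdot\nabla)b$ is divergence free. So is its pullback $H_t^{-1}A_tc$, because $Y_t$ preserves volume. Taking $c=b_t(y)$ gives $\operatorname{div}\bar k=\operatorname{div}f_2$, where
$$f_2=\int h\,\Big[(\mathrm{Id}-H_t^{-1})k_t+H_t^{-1}A_t\big(b_t-b_t(y)\big)\Big]dt .$$
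Using $|k_t|\le E(t)|b_t|$, (4.1) and (4.4), we find
$$\|f_0\|_\infty\lesssim\frac{\delta}{\tau^2},\qquad
\|f_1\|_B+\|f_2\|_B\lesssim\frac{\sigma\vartheta}\tau\Big(\bar\delta+(\vartheta r/R)^{1/4}\Big).$$

Let $\varphi$ be a smooth radial mollifier supported in the unit ball, and let $\varphi_r=r^{-d}\varphi(\cdot/r)$. The function $\varphi_{1/2}-\varphi$ is radial with integral zero. By Newton's theorem it equals $\Delta\Psi$ for a smooth $\Psi$ supported in the closed unit ball. Thus $\varphi_{r/2}-\varphi_r=r^2\Delta\Psi_r$. By (2.1) and integration by parts,
$$|(\varphi_{r/2}-\varphi_r)*\bar k(y)|\lesssim r\|f_0\|_\infty+\|f_1\|_B+\|f_2\|_B. \tag{4.5}$$
At the top scale, $\bar k=\operatorname{div}\big((\beta-\beta(y))\otimes b_*\big)$, so (4.2) gives $|\varphi_R*\bar k(y)|\lesssim\sigma\eta/\tau$.

Choose $n$ with $L^6\le2^n<2L^6$, and put $\rho=2^{-n}R$. Summing (4.5) over $r=2^{-i}R$, $0\le i<n$, yields
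$$|\varphi_\rho*\bar k(y)|\lesssim\frac\sigma\tau\big(\eta+\vartheta^{5/4}+\vartheta\bar\delta\log L\big).$$
By the Lipschitz bounds in (4.1),
$$|\beta-\varphi_\rho*\beta|\lesssim L^{-5}\vartheta\sigma,\qquad
\big|\nabla(\varphi_\rho*\beta)\,b_*-\varphi_\rho*\bar k\big|\lesssim\rho\,(L\vartheta/\tau)^2\le L^{-4}\vartheta\sigma/\tau .$$
Set $\beta_1(s)=(\varphi_\rho*\beta)(\phi_sx)$. We have shown that, on $[0,\tau]$,
$$\beta(\phi_sx)=\beta_1(s)+\beta_2(s),\qquad|\beta_1'|\lesssim\sigma\,\Xi/\tau,\qquad|\beta_2|\lesssim L^{-5}\vartheta\sigma. \tag{4.6}$$
This proves (i).

**Step 2: the Lorentz force.** Let $\tilde w=\int hH_t^TJ_tH_t\,dt$. Then $\int hF^TJF\,dt=P_s^T(\tilde w\circ\phi_s)P_s$. Testing (2.5) against $h$ and integrating in $s$ gives, at every point of $\mathbb R^d$,
$$|P_s^T(\tilde w\circ\phi_s)P_s-\tilde w|\lesssim\delta/\tau\qquad(0\le s\le\tau). \tag{4.7}$$
From $Fb_*(x)=b(t,Z)$ and $\partial_sF=AF$ we obtain the identity
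$$F^TJF\,b_*(x)=2F^Tk(t,Z)-\partial_s(F^TF)\,b_*(x). \tag{4.8}$$
Integrate (4.8) against $h(t)\,dt$ and average over $s\in[0,\tau]$. By (4.7), the left side becomes $\tilde w(x)b_*(x)+O(\sigma\delta/\tau)$.

Since $F^TF=P_s^TP_s+O(\delta)$ and $P_s=\mathrm{Id}+O(\varepsilon)$, the last term of (4.8) contributes $O(\sigma\eta/\tau)$. For the remaining term,
$$\int hF^Tk(t,Z)\,dt=P_s^T(\beta_1'+\beta_2')+O(\sigma\delta\vartheta/\tau).$$
The part with $\beta_1'$ is bounded by (4.6). For $\beta_2'$, integrate by parts and use $|\partial_sP_s|\lesssim L\vartheta/\tau$:
$$\frac1\tau\Big|\int_0^\tau P_s^T\beta_2'\,ds\Big|\lesssim L^{-4}\vartheta\sigma/\tau .$$
We conclude that, everywhere,
$$|\tilde w\,b_*|\lesssim(\Xi/\tau)\,|b_*| . \tag{4.9}$$
Finally, $\tilde wb_*=\int hH_t^T\ell_t\,dt=\langle\ell\rangle_h+O(|b_*|\delta\vartheta/\tau)$. This proves (ii).

**Step 3: the BMO bound.** Put $W=\langle A\rangle_h$, $w=W-W^T$ and
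$$\mu=\|W\|_{\rm BMO}+\Xi/\tau<\infty .$$
We prove three estimates, the first for all $0\le s\le\tau$:
$$\|w\circ\phi_s-w\|_{\rm BMO}\lesssim\Xi/\tau+\varepsilon^{1/2}\mu, \tag{4.10}$$
$$\Big\|\frac1\tau\int_0^\tau W\circ\phi_s\,ds\Big\|_{\rm BMO}\lesssim\Xi/\tau+\varepsilon\mu, \tag{4.11}$$
$$\|W\|_{\rm BMO}\lesssim\|w\|_{\rm BMO}+\Xi/\tau. \tag{4.12}$$
The first two give $\|w\|_{\rm BMO}\lesssim\Xi/\tau+\varepsilon^{1/2}\mu$. The third then gives $\mu\lesssim\Xi/\tau+\varepsilon^{1/2}\mu$, which implies (iii) for small $\varepsilon$.

*Proof of (4.10).* Apply Lemma 4 with $M=J_t$, $H=H_t$, $v=b_*$ and $a=\delta$, taking both parameters $\mu,\Lambda$ of that lemma equal to $E(t)$. Its hypotheses follow from (4.3) and $|\ell_t|\le E(t)|b_t|$. Integrating the conclusion against $|h|$ gives
$$\|\tilde w-w\|_{\rm BMO}\lesssim\delta^{1/2}\vartheta/\tau\le\Xi/\tau. \tag{4.13}$$

Next let $B=B(y,r)$ with $r\ge\tau|b_*(y)|$. By (4.3), $\|A_t\|_B\lesssim E(t)+1/\tau$. With (2.4), this gives
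$$\|W-\nabla\beta\|_B+\|\tilde w-w\|_B\lesssim\delta/\tau .$$
By (4.2) and the divergence theorem, $|(\nabla\beta)_B|\lesssim\eta/\tau$. Hence $|W_B|\lesssim\Xi/\tau$, and $\|\tilde w\|_B\lesssim\mu$ on all such balls.

Now apply Lemma 4 with $M=\tilde w\circ\phi_s$, $H=P_s$, $v=b_*$, $v'=b_*\circ\phi_s$, $a=\varepsilon$ and $\Lambda=1/\tau$. The hypotheses on $M$ follow from (4.13), (4.9), the last bound and (F4). Those on $v,v'$ follow from Lemma 3(c), because $\Lambda\ge E(t_*)$. We get
$$\|P_s^T(\tilde w\circ\phi_s)P_s-\tilde w\circ\phi_s\|_{\rm BMO}\lesssim\varepsilon^{1/2}\mu .$$
Together with (4.7) and (4.13), this proves (4.10).

*Proof of (4.11).* For two points $x,x'$ let $G=F(t,s,x)^{-1}F(t,s,x')$. Then
$$\partial_sG=F(t,s,x)^{-1}\big[A_t(\phi_sx')-A_t(\phi_sx)\big]F(t,s,x').$$
Since $G=P_s(x)^{-1}P_s(x')+O(\delta)$, we have $\big|\int h\int_0^\tau\partial_sG\,ds\,dt\big|\lesssim\eta$. In the formula for $\partial_sG$, first replace $F$ by $P_s$, then integrate in $t$, and then replace $P_s$ by $\mathrm{Id}$. This gives
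$$
\begin{aligned}
\Big|\int_0^\tau\big[W(\phi_sx')-W(\phi_sx)\big]ds\Big|\lesssim{}&\eta+\varepsilon\int_0^\tau|W(\phi_sx')-W(\phi_sx)|\,ds\\
&+\delta\int_0^\tau\!\!\int|h|\,|A_t(\phi_sx')-A_t(\phi_sx)|\,dt\,ds .
\end{aligned}
$$
Divide by $\tau$ and take the $L^2$ average over $(x,x')\in B\times B$. Minkowski's inequality, (F4) and (4.1) give (4.11).

*Proof of (4.12).* We use Campanato's harmonic replacement. Given a ball $B$, set $v=\int h\,\big(b_t-(A_t)_BY_t\big)\,dt$. Then
$$\nabla v=\int h\,\big(A_t-(A_t)_B\big)H_t\,dt=W-W_B+f_3,\qquad\|f_3\|_B\lesssim\delta\vartheta/\tau .$$
Put $\mu'=\|w\|_{\rm BMO}+\Xi/\tau$. Since $\operatorname{tr}W=0$, we have $\|\operatorname{div}v\|_B+\|\operatorname{Curl}v\|_B\lesssim\mu'$.

Let $v_0$ be harmonic in $B$ with the same boundary values as $v$. Then $\|\nabla v_0\|_B\lesssim\|\nabla v\|_B$. Testing (2.1) against $v-v_0$ gives $\|\nabla(v-v_0)\|_B\lesssim\mu'$. For $0<\kappa\le1/2$, the interior estimate for $\nabla^2v_0$ on the concentric ball $\kappa B$ now yields
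$$\|W-W_{\kappa B}\|_{\kappa B}\le C\kappa\|W\|_{\rm BMO}+C\kappa^{-d/2}\mu' .$$
Fix $\kappa$ with $C\kappa\le1/2$ and take the supremum over $B$. This proves (4.12) and the proposition. ∎

## 5. Very short intervals

Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. Let $\chi_K$ be its affine rescaling to an interval $K$, normalized to have integral $1$. From now on $t_*\in I$ is fixed.

**Lemma 6.** *Let $Q\subset I$ be a compact interval with $0<\theta_Q\le L^{-4}$, and put*
$$\lambda_Q(t)=U(t)+\frac{\delta_Q+\theta_Q/L}{|Q|}.$$
*For $t\in Q$, the following hold pointwise in $x$:*
$$|A_t-\langle A\rangle_{\chi_Q}|\lesssim\lambda_Q(t),\qquad|\ell_t-\langle\ell\rangle_{\chi_Q}|\lesssim\lambda_Q(t)|b_*|,$$
$$|k_t|\lesssim|Q|^{-1}\big|\langle b\rangle_{\chi_Q}\circ\phi_{|Q|}-\langle b\rangle_{\chi_Q}\big|+\lambda_Q(t)|b_*| .$$

*Proof.* Let $z^\pm=u\pm b$ and $D=1+\|\nabla z^+\|_\infty+\|\nabla z^-\|_\infty$. By (2.6), $D\lesssim LE$.

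We have $-\Delta p=\operatorname{tr}(\nabla z^+\nabla z^-)$. The operator $\nabla^2\Delta^{-1}$ maps $L^\infty$ to BMO, and $H^{m-1}$ is an algebra. So (F2) gives $\|\nabla^2p\|_\infty\lesssim LD^2$. Consequently, along the trajectories of $z^\mp$,
$$\frac{d}{dt}\nabla z^\pm=-\nabla z^\pm\nabla z^\mp-\nabla^2p=O(LD^2). \tag{5.1}$$
At our regularity, (5.1) is obtained by integrating $\frac d{dt}z^\pm=-\nabla p$ along these trajectories and differentiating with respect to the starting point.

It follows that $|(\log D)'|\lesssim LD\lesssim L^2E$ almost everywhere. So all values of $D$ on $Q$ are comparable, and $\bar D:=\sup_QD\lesssim L\theta_Q/|Q|$. Therefore
$$\gamma:=L|Q|\bar D^2\lesssim\frac{L^3\theta_Q^2}{|Q|}\le\frac{\theta_Q}{L|Q|}.$$

Fix $x$ and write $\mathcal A(t,s)=A(t,Z(t,s,x))$. The curves $t\mapsto Z(t,c\mp t,x)$ are trajectories of $z^\mp$. Since $\nabla z^\pm=\nabla u\pm A$, (5.1) shows that, for $t,t'\in Q$,
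$$|\mathcal A(t,s)-\mathcal A(t',s')|\lesssim U(t)+U(t')+\gamma\qquad\text{if }|s-s'|=|t-t'| .$$
Joining points by two such segments gives
$$|\mathcal A(t,0)-\mathcal A(t',0)|\lesssim U(t)+U\big(\tfrac{t+t'}2\big)+U(t')+\gamma, \tag{5.2}$$
$$|\mathcal A(t,0)-\mathcal A(t,s)|\lesssim U(t)+U(t\pm s/2)+\gamma\qquad(0\le s\le|Q|). \tag{5.3}$$
In (5.3) the sign is chosen so that $t\pm|Q|/2\in Q$.

Averaging (5.2) against $\chi_Q(t')$ proves the first claim. The second follows because $\ell_t=J_tb_t$, $|b_t-b_{t'}|\lesssim\delta_Q|b_*|$ and $\bar D\delta_Q\lesssim\gamma$.

For the third claim, note that $|b_t(\phi_sx)-b_t(x)|\lesssim|Q|\bar D|b_*(x)|$ for $0\le s\le|Q|$. With (5.3), this gives
$$\frac{b_t(\phi_{|Q|}x)-b_t(x)}{|Q|}=\frac1{|Q|}\int_0^{|Q|}\mathcal A(t,s)\,b_t(\phi_sx)\,ds=k_t(x)+O\big(\lambda_Q(t)|b_*(x)|\big).$$
On the left, replace $b_t$ by $\langle b\rangle_{\chi_Q}=b_t+O(\delta_Q|b_*|)$. ∎

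## 6. Proof of Theorem 1

### Chaining on one interval

Choose $n$ with $L^4\le2^n<2L^4$. Bisect $I$ repeatedly into halves of equal $E\,dt$-measure. For $0\le g\le n$, generation $g$ consists of $2^g$ intervals $K$, each with $\theta_K=2^{-g}\theta$. Their lengths need not be comparable.

For the root, put $h_I=\chi_I$ and apply Proposition 5 with $K=I$ and $\tau=|I|$. For any other interval $K'$, with parent $K$, put $h_{K'}=\chi_{K'}-\chi_K$ and apply Proposition 5 on $K$ with $\tau=|K'|$. In this second case $\int h_{K'}=0$. Denote the resulting values of $\Xi$ by $\Xi_{K'}$.

In generation $g$, the numbers $\delta_K$ sum to $\delta_I$. By concavity, the numbers $\bar\delta_K$ sum to at most $(1+g)\bar\delta_I$. Hence, summing over the whole tree,
$$
\begin{aligned}
\sum_{K'}\Xi_{K'}&\lesssim\varepsilon+\sum_{g=0}^n\Big(\delta_I+2^{-g/4}\theta^{5/4}+2^{-g}(1+g)\,\theta\bar\delta_I\log L+\frac\theta L\Big)\\
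&\lesssim\varepsilon+\theta^{5/4}+\bar\delta_I\log L+\frac{\log L}L .
\end{aligned}\tag{6.1}
$$

Let $Q$ belong to generation $n$. Then $\theta_Q\le L^{-4}$ and $\chi_Q=\sum_{K'\supseteq Q}h_{K'}$. Combine Lemma 6 with Proposition 5, using $s=|Q|$ in part (i). This bounds $\|A_t\|_{\rm BMO}$, $|\ell_t|/|b_*|$ and $|k_t|/|b_*|$. Returning to Eulerian variables by (2.3) and (F4), we obtain, for $t\in Q$,
$$E(t)-\frac1{s_0}\lesssim\lambda_Q(t)+\sum_{K'\supseteq Q}\frac{\Xi_{K'}}{|K'|}+\frac{L^{-5}\theta}{|Q|}.$$
Integrate over $Q$ and sum over the $2^n$ intervals $Q$. The three terms on the right contribute at most $2\delta_I+\theta/L$, $\sum_{K'}\Xi_{K'}$ and $2\theta/L$, respectively. By (6.1),
$$\theta\le\frac{|I|}{s_0}+C_0\Big(\varepsilon+\theta^{5/4}+\bar\delta_I\log L+\frac{\log L}L\Big).$$

Here $C_0=C_0(d,m)$, and the inequality holds for all sufficiently small $\varepsilon\le\theta$. Fix $\theta$ with $C_0\theta^{1/4}\le1/4$, and then $\varepsilon$ with $C_0\varepsilon\le\theta/4$. This fixes $t_0$, $s_0$ and $E$. Every $I$ and $L$ as in Section 4 then satisfy
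$$\frac\theta2\le\frac{|I|}{s_0}+C_0\,\bar\delta_I\log L+C_0\frac{\log L}L. \tag{6.2}$$

### Conclusion

Suppose that $\int_{t_0}^TE=\infty$. Split $[t_0,T)$ into consecutive compact intervals $I_1,I_2,\dots$ with $\int_{I_i}E=\theta$. Since $T<\infty$, we have $|I_i|\to0$.

By (2.6), on $I_i$ we may take $L=3N(t_0)e^{Ci}$. The first and last terms on the right of (6.2) then tend to zero. Hence there is $c>0$ such that, for all large $i$,
$$\delta_{I_i}\log(1/\delta_{I_i})\ge c/i .$$
The function $\delta\log(1/\delta)$ is increasing on $(0,1/e)$, so $\delta_{I_i}\ge c/(2i\log i)$ for all large $i$. Therefore
$$\int_{t_0}^TU=\sum_i\delta_{I_i}=\infty,$$
which contradicts (1.4).

Thus $\int_{t_0}^TE<\infty$. By (2.6), $N$ is bounded, and by (F1) the solution continues past $T$. ∎

## 7. Proof of Theorem 2

Let $U=\|\nabla u\|_\infty$, $V(t)=\int_0^tU$ and $y_i=\|\nabla^iu\|_2^2+\|\nabla^ib\|_2^2$. We first show that
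$$\|(u,b)(t)\|_{H^3}\le Me^{C_1V(t)}, \tag{7.1}$$
where $C_1=C_1(d)$, and $M$ depends on $\nu$ and the data. The energy estimates follow [LZ].

We have $y_0'\le0$ and $y_1'\lesssim Uy_1$. In the energy identity for $y_3$, the terms cubic in $u$ are $O(Uy_3)$. The other terms have the form $\int\partial^iu\,\partial^jb\,\partial^lb$, with orders $1\le i,j,l\le3$ and $i+j+l=7$. Moving at most two derivatives off $u$ by integration by parts gives
$$\tfrac12y_3'+\nu\|\nabla^4b\|_2^2\lesssim Uy_3+\big(U\|\nabla^2b\|_2+\|\nabla^2u\|_4\|\nabla b\|_4\big)\|\nabla^4b\|_2 .$$
The Gagliardo–Nirenberg inequalities give
$$U\lesssim y_1^{1/2-d/8}y_3^{d/8},\qquad\|\nabla^2b\|_2^2\lesssim(y_1y_3)^{1/2},$$
$$\|\nabla^2u\|_4^2\lesssim Uy_3^{1/2},\qquad\|\nabla b\|_4^2\lesssim y_1^{1-d/8}y_3^{d/8}.$$
By Young's inequality, with $\alpha=(8-d)/(4-d)$,
$$y_3'\lesssim U\big(y_3+\nu^{-1}y_1^{1-d/8}y_3^{1/2+d/8}\big)\lesssim U\big(y_3+C_\nu y_1^{\alpha}\big).$$
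So $y=y_3+C_\nu y_1^\alpha$ satisfies $y'\le C(d)\,Uy$, which proves (7.1).

Bernstein's inequality and the Biot–Savart law give, for every $n$,
$$U\lesssim\|u\|_2+\sum_{j=0}^n\|\Delta_j\omega\|_\infty+2^{-n/2}\|u\|_{H^3}.$$
By (1.5) and (7.1), there are arbitrarily large $n$ such that, for all $t<T$,
$$V(t)\le C_2c_0n+M'+M'2^{-n/2}e^{C_1V(t)}. \tag{7.2}$$
Here $C_2=C_2(d)$, and $M'$ is independent of $n$ and $t$.

Set $c_0=(\log2)/(4C_1C_2)$. As long as $V(t)\le C_2c_0n+M'+1$, the last term of (7.2) is at most $M'e^{C_1(M'+1)}2^{-n/4}$. Fix an admissible $n$ for which this is less than $1/2$. Since $V$ is continuous and $V(0)=0$, we get $V\le C_2c_0n+M'+1$ on $[0,T)$.

By (7.1), the $H^3$ norm is bounded. Hence $\nabla u$ and $\nabla b$ are bounded, and (F1) gives the continuation in $H^m$. ∎
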